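\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title{Reshetnyak-class homeomorphisms and composition operators:
a~direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varphi$ be a homeomorphism of a domain $\Omega$ in a Carnot group
onto a metric space $Y$. Pavlov and Vodopyanov proved that if the
composition operator
$$
\varphi^*:\Lip(Y)\to L^1_q(\Omega),\qquad 1\leq q<\infty,
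$$
is bounded, then $\varphi$ is of Reshetnyak class, and the operator
determines the energy of $\varphi$ on each open set exactly. We derive
their whole theorem from one explicit test function and the inner
regularity of Lebesgue measure, without the theory of quasi-additive set
functions. The same test function gives the sharp lower bound for the norm
of a composition operator between homogeneous Sobolev spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{PV}, Pavlov and Vodopyanov showed that for homeomorphisms the
common majorant required in Reshetnyak's definition \cite{Resh} of a
Sobolev mapping can be recovered from the composition operator
$\varphi^*u=u\circ\varphi$.

\begin{theorem}\label{global}
Let $\varphi$ be a homeomorphism of a domain $\Omega$ in a Carnot group
onto a metric space $Y$, and let $1\leq q<\infty$. The following are
equivalent:
\begin{itemize}
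\item[\rm(1)] $\varphi^*$ is a bounded operator from $\Lip(Y)$ to
$L^1_q(\Omega)$;
\item[\rm(2)] $\varphi$ lies in the Reshetnyak class $L^1_q(\Omega;Y)$.
\end{itemize}
In this case $\|\varphi^*\|=\|\,|\nabla_0\varphi|\mid L_q(\Omega)\|$.
\end{theorem}

Their main result\footnote{Statements of \cite{PV} are numbered as in the
preprint of July 2025.} \cite[Theorem~4.1]{PV} is more precise: it
identifies the integral of $|\nabla_0\varphi|^q$ over every open set with
a set function $\Phi$ built from $\varphi^*$. The original proof has three
stages. First, an estimate for functions supported in an open set is
extended to all Lipschitz functions by truncation, repeated reflection,
exhaustion, and Lipschitz extension. Next, $\Phi$ is shown to be
quasi-additive. Finally, the differentiation theorem for quasi-additive
functions produces the majorant.

In Section~\ref{main} (Theorem~\ref{descr}) we prove the full result
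without these stages. Formula~\eqref{test} merges finitely many
$1$-Lipschitz functions into one, preserving the length of each pulled-back
gradient on a prescribed compact set. This bounds the maximum of the
gradients directly, and monotone convergence finishes the proof. Apart from
linearity, the only property of Sobolev functions needed is that the
gradient vanishes almost everywhere on a level set. The additivity of
$\Phi$ comes out as a consequence. Section~\ref{appl}, on which the main
proof does not depend, applies the same formula to the operators
$L^1_p\to L^1_q$ of \cite[Theorem~5.1]{PV}.

The ingredients have the following sources. Folding a Lipschitz function to
make it small while keeping the length of its gradient is Pavlov's device
in \cite[Lemma~4.2]{PV}, and two folded functions with separated supports
are added in \cite[Lemma~4.3]{PV}. Oleinik and Tyulenev \cite{OT} used
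sawtooth functions earlier, for curves. Viewing the upper gradient as a
lattice supremum goes back to Ambrosio \cite{Amb} and Reshetnyak
\cite{Resh}. Reductions to finite families of Lipschitz functions appear in
\cite{Ol,Tyu}, where the idea is credited to a forthcoming paper of Pavlov.
Our contribution is to glue on arbitrary disjoint compact sets, chosen
according to which gradient is largest. This is what makes the three stages
unnecessary.

For related results on Riemannian manifolds and metric measure spaces, see
\cite{Vod,Sboev}.\footnote{We know \cite{Vod,Sboev} only from their
abstracts, and Pavlov's forthcoming paper only from the accounts in
\cite{Ol,Tyu}.} Recently Oleinik \cite{Ol} and, for $q>1$, Tyulenev
\cite{Tyu} obtained membership in the Reshetnyak class without injectivity,
for broad classes of source spaces. The first proof relies on special
charts for spaces of finite Hausdorff dimension, and the second on the
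Poincar\'e inequality, maximal functions, and coverings. Their main
theorems do not include the exact formula for the energy, which fails in
that generality (Example~\ref{fold}).

\section{Preliminaries}

\subsection{Carnot groups}

Throughout, $\mathbb G$ is a Carnot group \cite[Ch.~1]{FS}, and
$X_1,\dots,X_n$ is an orthonormal basis of its horizontal left-invariant
vector fields. Balls in $\mathbb G$ refer to the Carnot--Carath\'eodory
metric $d_{cc}$. In exponential coordinates the Haar measure is Lebesgue
measure, and we write $|E|$ for the measure of $E$. Since
$|B(x,2r)|=2^\nu|B(x,r)|$, where $\nu$ is the homogeneous dimension, the
Lebesgue differentiation theorem holds on $\mathbb G$; see
\cite[Section~3.4]{HKST}.

If $\Psi$ is a function of the open subsets of a domain
$\Omega\subset\mathbb G$, its \emph{derivative} $\Psi'(x)$ is the limit of
$\Psi(B)/|B|$ over balls $B\ni x$ whose radii tend to zero.

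\subsection{Sobolev functions and Reshetnyak classes}

Let $1\leq q<\infty$. A function $f\in L_{1,\rm loc}(\Omega)$ is in
$L^1_q(\Omega)$ if, for each $j$, it has a representative that is locally
absolutely continuous on almost all integral lines of $X_j$, with
$X_jf\in L_q(\Omega)$. We write $\nabla_hf=(X_1f,\dots,X_nf)$ and use the
seminorm $\|\,|\nabla_hf|\mid L_q(\Omega)\|$. The notation
$f\in L^1_{q,\rm loc}(\Omega)$ means that $f\in L^1_q(U)$ for all domains
$U\Subset\Omega$.

For a metric space $(Y,d)$, the seminorm on the space $\Lip(Y)$ of real
Lipschitz functions is the least Lipschitz constant $\Lip(u)$. When a
mapping $\varphi:\Omega\to Y$ is fixed and
$u\circ\varphi\in L^1_{q,\rm loc}(\Omega)$, we abbreviate
$$
g_u=|\nabla_h(u\circ\varphi)|.
$$

\begin{definition}
The \emph{Reshetnyak class} $L^1_q(\Omega;Y)$ consists of the measurable
mappings $\varphi:\Omega\to Y$ for which there is $g\in L_q(\Omega)$ such
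that every $u\in\Lip(Y)$ satisfies
\begin{equation}\label{major}
u\circ\varphi\in L^1_q(\Omega),\qquad g_u\leq\Lip(u)\,g\quad\text{a.e.}
\end{equation}
The a.e.\ least such $g$ is the \emph{upper gradient} $|\nabla_0\varphi|$.
\end{definition}

\section{Two auxiliary properties}

Both facts below are classical. We prove them so that the argument is
self-contained.

\begin{proposition}\label{level}
If $f\in L^1_{q,\rm loc}(\Omega)$ and $N\subset\mathbb R$ is countable,
then $\nabla_hf=0$ a.e.\ on $f^{-1}(N)$.
\end{proposition}

\begin{proof}
It is enough to consider one level set. For a function of one real
variable, a level set has at most countably many isolated points, and at
its other points the derivative is zero whenever it exists. Apply this on
the integral lines of each $X_j$ and use Fubini's theorem.
\end{proof}

\begin{proposition}\label{sup}
Let $\mathcal F$ be a nonempty family of nonnegative measurable functions
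on $\Omega$ with
$$
M=\sup\Big\{\int_\Omega\max_{i\leq k}f_i^q\,dx\ \Big|\
k\in\mathbb N,\ f_1,\dots,f_k\in\mathcal F\Big\}<\infty.
$$
Then $\mathcal F$ contains a sequence whose pointwise supremum $g$ lies in
$L_q(\Omega)$ and satisfies $f\leq g$ a.e.\ for each $f\in\mathcal F$.
\end{proposition}

\begin{proof}
Choose finite subfamilies whose integrals tend to $M$, and let $g$ be the
supremum of their countable union. By monotone convergence,
$\int g^q\,dx=M$ and $\int\max\{f,g\}^q\,dx\leq M$ for each
$f\in\mathcal F$. As $M$ is finite, $f\leq g$ a.e.
\end{proof}

\section{The functional description of Reshetnyak-class homeomorphisms}
\label{main}

If $\varphi\in L^1_q(\Omega;Y)$, then integrating \eqref{major} shows that
$\varphi^*:\Lip(Y)\to L^1_q(\Omega)$ is bounded. To state the converse,
suppose that this operator is bounded. For open $V\subset Y$ define
\begin{gather*}
\mathcal A(V)=\{u\in\Lip(Y)\mid \Lip(u)\leq1,\
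\dist(\spt u,Y\setminus V)>0\},\\
\Phi(V)=\sup_{u\in\mathcal A(V)}\int_\Omega g_u^q\,dx.
\end{gather*}
Distances to the empty set are infinite, so $\Phi(Y)=\|\varphi^*\|^q$.

\begin{theorem}[{\cite[Theorem 4.1]{PV}}]\label{descr}
Let $\varphi$ be a homeomorphism of a domain $\Omega\subset\mathbb G$ onto
a metric space $(Y,d)$, and let $1\leq q<\infty$. If
$\varphi^*:\Lip(Y)\to L^1_q(\Omega)$ is bounded, then
$\varphi\in L^1_q(\Omega;Y)$ and
\begin{equation}\label{energy}
\int_U|\nabla_0\varphi|^q\,dx=\Phi(\varphi(U))
\quad\text{for all open }U\subset\Omega.
\end{equation}
Consequently, the set function $\Phi\circ\varphi$ is countably additive,
$(\Phi\circ\varphi)'=|\nabla_0\varphi|^q$ a.e., and
$\|\,|\nabla_0\varphi|\mid L_q(\Omega)\|=\|\varphi^*\|$.
\end{theorem}

The next lemma supplies the test function.

\begin{lemma}\label{glue}
Let $\varphi:\Omega\to Y$ be a continuous injection with
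$u\circ\varphi\in L^1_{q,\rm loc}(\Omega)$ for all $u\in\Lip(Y)$. Take an
open set $V\subset Y$, disjoint compact sets
$K_1,\dots,K_k\subset\varphi^{-1}(V)$, and $1$-Lipschitz functions
$u_1,\dots,u_k$ on $Y$. Then there is $w\in\mathcal A(V)$ such that
$g_w=g_{u_i}$ a.e.\ on $K_i$ for every $i$.
\end{lemma}

\begin{proof}
The sets $C_i=\varphi(K_i)$ are disjoint compact subsets of $V$. Choose
$\delta>0$ so that any two of $C_1,\dots,C_k,Y\setminus V$ are at distance
at least $2\delta$, and put
\begin{equation}\label{test}
w(y)=\max_{i\leq k}\,\min\Big\{\dist\big(u_i(y),\delta\mathbb Z\big),\
\big(\delta-\dist(y,C_i)\big)^+\Big\}.
\end{equation}
Maxima and minima of $1$-Lipschitz functions are $1$-Lipschitz, so
$\Lip(w)\leq1$. Also, $w$ vanishes outside the $\delta$-neighborhood of
$\bigcup_iC_i$. Thus $w\in\mathcal A(V)$.

On $C_i$ the $i$th minimum equals $\dist(u_i,\delta\mathbb Z)$ and the
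others are zero. Hence at each point of $K_i$ one of the two functions
$(w\pm u_i)\circ\varphi$ takes a value in $\delta\mathbb Z$. By
Proposition~\ref{level}, at almost every point of $K_i$ one of the two
vectors $\nabla_h(w\circ\varphi)\pm\nabla_h(u_i\circ\varphi)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{descr}}]
Let $U\subset\Omega$ be open and let $u_1,\dots,u_k$ be $1$-Lipschitz.
Partition $U$ into measurable sets $E_1,\dots,E_k$ so that
$g_{u_i}=\max_jg_{u_j}$ on $E_i$. For any compact sets $K_i\subset E_i$,
Lemma~\ref{glue} with $V=\varphi(U)$ gives
$$
\sum_{i=1}^k\int_{K_i}g_{u_i}^q\,dx\leq\int_\Omega g_w^q\,dx
\leq\Phi(\varphi(U)).
$$
Take the supremum over the sets $K_i$. By inner regularity,
\begin{equation}\label{finite}
\int_U\max_{i\leq k}g_{u_i}^q\,dx\leq\Phi(\varphi(U)).
\end{equation}

For $U=\Omega$ the right-hand side is $\|\varphi^*\|^q<\infty$.
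Proposition~\ref{sup} therefore provides $1$-Lipschitz functions
$u_1,u_2,\dots$ such that $g=\sup_ig_{u_i}$ lies in $L_q(\Omega)$ and
$g_u\leq g$ a.e.\ whenever $\Lip(u)\leq1$. By homogeneity $g$ satisfies
\eqref{major}. Any other majorant dominates every $g_{u_i}$, and hence $g$.
So $\varphi\in L^1_q(\Omega;Y)$ and $|\nabla_0\varphi|=g$.

Letting $k\to\infty$ in \eqref{finite} for this sequence, we get
$\int_Ug^q\,dx\leq\Phi(\varphi(U))$. Conversely, if
$u\in\mathcal A(\varphi(U))$ then $u\circ\varphi=0$ off $U$, and
Proposition~\ref{level} gives
$$
\int_\Omega g_u^q\,dx=\int_Ug_u^q\,dx\leq\int_Ug^q\,dx.
$$
This proves \eqref{energy}, and with it the additivity of
$\Phi\circ\varphi$. The formula for $(\Phi\circ\varphi)'$ holds at each
Lebesgue point of $g^q$, and the equality of norms is the case $U=\Omega$.
\end{proof}

Without injectivity the equality of norms can fail.

\begin{example}\label{fold}
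Take $\Omega=(-1;\frac12)^2$, $Y=\mathbb R^2$, $q=2$, and
$\varphi(x_1,x_2)=(f(x_1),f(x_2))$, where $f(t)=\max\{-t,2t\}$. The axes
cut $\Omega$ into four rectangles. Each is mapped affinely onto
$Q=(0;1)^2$, with stretch factors $(a,b)\in\{1,2\}^2$. Therefore
$$
\int_\Omega g_u^2\,dx
=\sum_{a,b}\int_Q\Big(\frac ab(\partial_1u)^2+\frac ba(\partial_2u)^2\Big)dy
=\frac92\int_Q|\nabla u|^2\,dy,
$$
so $\|\varphi^*\|^2=9/2$. On the other hand,
$\int_\Omega|\nabla_0\varphi|^2\,dx=\sum_{a,b}\max\{a,b\}^2/(ab)=6$.
\end{example}

\section{An application to composition operators of homogeneous Sobolev
spaces}\label{appl}

Let $\varphi:\Omega\to\Omega'$ be a homeomorphism of domains in
$\mathbb G$. The Lebesgue decomposition of the Radon measure
$E\mapsto|\varphi(E)|$ yields a function $J\in L_{1,\rm loc}(\Omega)$ and a
null set $S$ such that $|\varphi(K)|=\int_KJ\,dx$ for all compact
$K\subset\Omega\setminus S$. The function $J$ is a.e.\ the derivative of
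this measure \cite[Section~3.4]{HKST}.

Since $\varphi$ is continuous, $\varphi\in W^1_{q,\rm loc}(\Omega;\mathbb G)$
means just that $\varphi\in L^1_q(U;\mathbb G)$ for all domains
$U\Subset\Omega$. For such a homeomorphism it is known that
$J=|\det\widehat D\varphi|$ a.e., where $\widehat D\varphi$ is the
approximate Pansu differential \cite[Lemma~2.1]{VE}. Write $|D_h\varphi|$
for the operator norm of the matrix $(X_i\varphi_j)_{i,j=1}^n$, where
$\varphi_1,\dots,\varphi_n$ are the horizontal coordinates of $\varphi$.
The \emph{outer distortion function} $K_p(\cdot,\varphi)$ equals
$|D_h\varphi|/J^{1/p}$ where $J>0$, and zero elsewhere.

\begin{theorem}[{the necessity part of \cite[Theorem 5.1]{PV}}]\label{pq}
Let $1\leq q\leq p<\infty$, and define $\sigma\in[1;\infty]$ by
$1/\sigma=1/q-1/p$. If
$$
\varphi^*:L^1_p(\Omega')\cap\Lip_{\rm loc}(\Omega')\to L^1_q(\Omega)
$$
is bounded, then $\varphi\in W^1_{q,\rm loc}(\Omega;\mathbb G)$,
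$D_h\varphi=0$ a.e.\ on $\{J=0\}$, and
$$
\|K_p(\cdot,\varphi)\mid L_\sigma(\Omega)\|\leq\|\varphi^*\|.
$$
\end{theorem}

\begin{remark}
The sufficiency of these conditions and the opposite inequality are in
\cite[Theorem~2]{VU}. As in \cite{PV}, quoting that result turns the
inequality into an equality.
\end{remark}

\begin{proof}
Put $Y=(\mathbb G,d_{cc})$, and recall that $|\nabla_hu|\leq\Lip(u)$ a.e.\
for $u\in\Lip(Y)$. Multiplying $u$ by cutoffs from $C_0^\infty(\Omega')$
shows that $u\circ\varphi\in L^1_{q,\rm loc}(\Omega)$, so Lemma~\ref{glue}
applies.

Take disjoint compact sets $K_1,\dots,K_k\subset\Omega\setminus S$,
$1$-Lipschitz functions $u_i$, and numbers $\lambda_i\geq0$. Enclose the
sets $\varphi(K_i)$ in disjoint open sets $V_i\Subset\Omega'$. The lemma
gives $w_i\in\mathcal A(V_i)$ with $g_{w_i}=g_{u_i}$ a.e.\ on $K_i$. The
function $w=\sum_i\lambda_iw_i$ satisfies $g_w=\lambda_ig_{u_i}$ a.e.\ on
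$K_i$ and $\int|\nabla_hw|^p\,dy\leq\sum_i\lambda_i^p|V_i|$. Apply
$\varphi^*$ to $w$ and shrink each $V_i$ to $\varphi(K_i)$:
$$
\Big(\sum_i\lambda_i^q\int_{K_i}g_{u_i}^q\,dx\Big)^{1/q}
\leq\|\varphi^*\|\Big(\sum_i\lambda_i^p\int_{K_i}J\,dx\Big)^{1/p}.
$$

Now let $g$ be the maximum of finitely many $g_u$ with $\Lip(u)\leq1$, and
let $\lambda\geq0$ be a simple function. Partition $\Omega\setminus S$ into
finitely many measurable sets, on each of which $\lambda$ is constant and
$g$ equals a single $g_u$. Inner regularity gives
\begin{equation}\label{weight}
\Big(\int_\Omega\lambda^qg^q\,dx\Big)^{1/q}
\leq\|\varphi^*\|\Big(\int_\Omega\lambda^pJ\,dx\Big)^{1/p}.
\end{equation}
Choosing $\lambda=\chi_U$ for a domain $U\Subset\Omega$ and using
Proposition~\ref{sup} on $U$, we obtain
$\varphi\in W^1_{q,\rm loc}(\Omega;\mathbb G)$.

By monotone convergence, \eqref{weight} extends to all measurable
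$\lambda\geq0$ and to countable suprema $g$. Consider the functions
$u_\xi(y)=\sum_{j=1}^n\xi_jy_j$ of the horizontal coordinates, with $\xi$
in a countable dense subset of the unit sphere of $\mathbb R^n$. They are
$1$-Lipschitz and $\sup_\xi g_{u_\xi}=|D_h\varphi|$ a.e. Hence
\eqref{weight} holds with $g=|D_h\varphi|$. The choice
$\lambda=\chi_{\{J=0\}}$ shows that $D_h\varphi=0$ a.e.\ on $\{J=0\}$. For
measurable $\psi\geq0$, take $\lambda=\psi^{1/q}J^{-1/p}$ on $\{J>0\}$ and
$\lambda=0$ elsewhere to get
$$
\int_\Omega\psi\,K_p(\cdot,\varphi)^q\,dx
\leq\|\varphi^*\|^q\,\|\psi\mid L_{p/q}(\Omega)\|.
$$
The exponents $p/q$ and $\sigma/q$ are conjugate, so the converse of
H\"older's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amb}
L.~Ambrosio, \emph{Metric space valued functions of bounded variation},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{17} (1990), 439--478.

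\bibitem{FS}
G.~B. Folland and E.~M. Stein, \emph{Hardy Spaces on Homogeneous Groups},
Princeton University Press, 1982.

\bibitem{HKST}
J.~Heinonen, P.~Koskela, N.~Shanmugalingam, and J.~T. Tyson,
\emph{Sobolev Spaces on Metric Measure Spaces}, Cambridge University Press,
2015.

\bibitem{Ol}
R.~D. Oleinik, \emph{A relaxation to the post-composition approach to
metric-valued Sobolev maps}, arXiv:2610.04435.

\bibitem{OT}
R.~D. Oleinik and A.~I. Tyulenev, \emph{Characterization of AC and Sobolev
curves via Lipschitz post-compositions}, arXiv:2408.08762.

\bibitem{PV}
S.~V. Pavlov and S.~K. Vodopyanov, \emph{Reshetnyak-class mappings and
composition operators}, Anal. Math. Phys. \textbf{15} (2025), no.~6,
Article 143.

\bibitem{Resh}
Yu.~G. Reshetnyak, \emph{Sobolev-type classes of functions with values in a
metric space}, Siberian Math. J. \textbf{38} (1997), 567--583.

\bibitem{Sboev}
D.~A. Sboev, \emph{Composition operators between Sobolev spaces on metric
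measure spaces.~I}, Siberian Math. J. \textbf{66} (2025), no.~5,
1254--1269.

\bibitem{Tyu}
A.~I. Tyulenev, \emph{A new insight into the Ambrosio--Reshetnyak approach
to Sobolev maps}, arXiv:2610.04384.

\bibitem{Vod}
S.~K. Vodopyanov, \emph{New properties of composition operators in Sobolev
spaces on Riemannian manifolds}, Sibirsk. Mat. Zh. \textbf{66} (2025),
no.~4, 596--612.

\bibitem{VE}
S.~K. Vodopyanov and N.~A. Evseev, \emph{Functional and analytical
properties of a class of mappings of quasiconformal analysis on Carnot
groups}, Siberian Math. J. \textbf{63} (2022), 233--261.

\bibitem{VU}
S.~K. Vodopyanov and A.~D. Ukhlov, \emph{Sobolev spaces and
$(P,Q)$-quasiconformal mappings of Carnot groups}, Siberian Math. J.
\textbf{39} (1998), 665--682.

\end{thebibliography}

\end{document}
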